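\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Ray}{\mathsf{Ray}}
\newcommand{\Two}{\mathsf{Two}}
\newcommand{\Trap}{\mathsf{Trap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Biased Random Walk on Spanning Trees of Ladder-like Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gantert and Klenke computed the speed of random walk with bias $\beta>1$ on the random spanning tree of the ladder. We treat graphs that are periodic in one direction and have arbitrary finite width, planar or not. The speed is positive exactly for $\beta<\beta_c$, where $\beta_c$ is the ratio of the growth rates of spanning forests with one and with two crossing components. Below $\beta_c$, the speed is a rational function of $\beta$ given by a finite matrix formula. It is strictly log-concave in $\log\beta$, hence unimodal, and it has a simple zero at $\beta_c$.

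We find $\beta_c$ in closed form for strips and cylinders of every width. For $G\times\Z$ we bound it in terms of the spectral gap of $G$, with equality exactly when $G$ is a path. We also prove a limit theorem for every value of the bias. In particular, at $\beta_c$ the position at time $n$ is asymptotic to $\beta_c\log(\beta_c)\,|v'(\beta_c-)|\,n/\log n$, where $v$ is the speed. The limit theorems for $\beta\geq\sqrt{\beta_c}$ are new for the ladder as well.
\end{abstract}

\section{Introduction and Main Results}
\subsection{Introduction}
A bias can slow down a random walk on a random graph, because it pushes the walker into dead ends. This effect was predicted in \cite{BD}. A sharp transition from positive to zero speed has been proved for Galton--Watson trees with leaves \cite{LPP}, for supercritical percolation clusters \cite{FH}, and for conditioned percolation on the ladder \cite{AH}. The shape of the speed as a function of the bias is much harder to determine.

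Gantert and Klenke \cite{GK} found a model in which it can be computed: the random spanning tree of the ladder $\{0,1\}\times\Z$ with weight $c$ on the rungs. Put $\alpha=c+1-\sqrt{c^2+2c}$. Their main theorem is a formula for the speed, which is positive exactly for $1<\beta<1/\alpha$ and is unimodal. They also prove a central limit theorem for $\beta<1/\sqrt\alpha$ and the Einstein relation. Their computation uses two features of width two: the bi-infinite path of the tree never moves against the bias, and there are only three shapes of traps. Both features are lost at width three.

We extend these results to periodic graphs of any width, and we describe the walk in the whole range of the bias. There are three regimes, separated by $\sqrt{\beta_c}$ and $\beta_c$.
\begin{itemize}
\item[1.] For small bias, the speed is positive and the fluctuations are Gaussian.
\item[2.] For intermediate bias, the speed is positive and the fluctuations have semistable limits along geometric sequences of times.
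\item[3.] For large bias, the speed is zero and the limits along geometric sequences are inverse semistable.
\end{itemize}
We obtain the exact asymptotics at both boundary points as well.

This scheme goes back to Kesten, Kozlov and Spitzer \cite{KKS}, and limits along geometric sequences appear for Galton--Watson trees in \cite{BFGH}. The closest earlier result beyond the Gaussian regime is due to L\"ubbers and Meiners \cite{LM}. For the model of \cite{AH}, they show that the critical displacement is of order $n/\log n$, and they prove tightness in the other regimes. The time spent in one linear trap is analysed in \cite{GKtail}, and a speed formula for walks on $\Z$ with ergodic holding times is given in \cite{BMT}.

The idea of describing the spanning tree by a Markov chain is taken from H\"aggstr\"om \cite{Hag} and Klenke \cite{Kl}, who use it for particular narrow graphs. Exponential upper bounds for the branches of the tree on a cylinder are proved in \cite{KR}. Here we need the probability of a deep trap up to a constant factor, and we obtain it by gluing forests with the help of Menger's theorem. The other main tools are conductances and regeneration times as in \cite{SZ}.

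\subsection{Definition of the model}
\textbf{The graph.}
Let $S$ be a set with $m<\infty$ elements and let $V=S\times\Z$. Consider a connected simple graph $(V,E)$ with weights $w:E\to(0,\infty)$, both invariant under the shift $(s,n)\mapsto(s,n+1)$. The \emph{level} of a vertex is $\ell(s,n)=n$. The level $\ell(e)$ of an edge is the larger of the levels of its endpoints. We write $V_n$ and $E_n$ for the vertices and edges of level $n$, and define $E_{\leq n}$, $E_{>n}$ and $E_{(a,b]}$ accordingly. We call the graph \emph{ladder-like} if
\begin{itemize}
\item the levels of adjacent vertices differ by at most one, and
\item for every $n\geq1$ there are two vertex-disjoint paths from $V_0$ to $V_n$.
\end{itemize}
For a locally finite periodic graph, the first condition can be arranged by merging consecutive levels. The second fails only if a single vertex separates the two ends of the graph, and then traps have bounded depth. The basic example is $G\times\Z$, where $G$ is a finite connected weighted graph with $m\geq2$ vertices and the edges in the direction of $\Z$ have weight one.

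\medskip\noindent\textbf{Random spanning tree.}
The weight of a finite set of edges is the product of their weights. Exhaust the graph by finite connected subgraphs, and on each choose a spanning tree with probability proportional to its weight. These laws converge to a shift invariant law $\PP$ with trivial tail. Since the graph is recurrent, $\PP$ is carried by spanning trees; see \cite[Sections 5 and 8]{BLPS}. Let $\CT$ have law $\PP$.

We will see that $\CT$ has a unique bi-infinite path $\Ray$, which runs from level $-\infty$ to level $+\infty$. Removing an edge $e\in\Ray$ splits $\CT$ into a part $\CT^-(e)$ containing the left end and a part $\CT^+(e)$ containing the right end.

\medskip\noindent\textbf{Random walk on the spanning tree.}
Fix $\beta\geq1$ and $o\in V_0$. Give $e\in\CT$ the conductance $C(e)=\beta^{\ell(e)}$, and let $C(x)$ be the sum of the conductances at the vertex $x$. The walk $X$ starts at $o$ and leaves $x$ along $e$ with probability $C(e)/C(x)$. Its quenched law is $\P^\CT$ and its annealed law is $\P$. For the ladder, this is the model of \cite{GK}.

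\subsection{Main Results}
For $a<b$, a \emph{grove on $[a,b]$} is a forest with vertex set $V_a\cup\dots\cup V_b$ and edges in $E_{(a,b]}$, each of whose components meets $V_a\cup V_b$. A component is \emph{crossing} if it meets both $V_a$ and $V_b$. For $j=1,2$, let $Z_j(n)$ be the total weight of the groves on $[0,n]$ with at least $j$ crossing components. Define
\begin{equation}\label{Ebc}
\theta_j:=\lim_{n\to\infty}Z_j(n)^{1/n},\qquad \beta_c:=\frac{\theta_1}{\theta_2}.
\end{equation}
The limits exist and are positive by Lemma~\ref{Lglue}. Finally, let
\[
\kappa:=\EE\big[\#(\Ray\cap E_0)\big],\qquad
b_k:=\EE\Big[\sum_{e\in\Ray\cap E_0}\#\big(\CT^-(e)\cap E_k\big)\Big],\quad k\in\Z.
\]

\begin{theorem}[Asymptotic Speed]\label{T1}
For every ladder-like graph, $1<\beta_c<\infty$. For $\beta>1$, the limit $v(\beta)=\lim_n\ell(X_n)/n$ exists almost surely, and
\begin{equation}\label{Espeed}
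\frac1{v(\beta)}=\Psi(\beta):=\kappa+2\sum_{k\in\Z}b_k\beta^k\;\in(0,\infty].
\end{equation}
\begin{itemize}
\item[(i)] $v(\beta)>0$ if and only if $\beta<\beta_c$.
\item[(ii)] On $(1,\beta_c)$, the speed is a rational function of $\beta$, given by the finite matrix formula \eqref{Ematrix}. It has simple zeros at $1$ and at $\beta_c$, and $v'(1+)=1/(2m\kappa)$.
\item[(iii)] The function $\lambda\mapsto\log v(e^\lambda)$ is strictly concave on $(0,\log\beta_c)$. In particular, $v$ increases strictly up to a unique maximum and then decreases strictly to zero.
\end{itemize}
\end{theorem}

In general, $1/\beta_c$ is the spectral radius of the matrix $Q_+$ in \eqref{Ematrix}. For products we can say more. For $\mu\geq0$, let
\[
\Lambda(\mu):=1+\mu/2+\sqrt{\mu+\mu^2/4}.
\]

\begin{theorem}[Critical Bias]\label{T2}
Consider $G\times\Z$, and let $\mu_1$ be the smallest positive eigenvalue of the weighted Laplacian of $G$.
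\begin{itemize}
\item[(i)] We have $\beta_c\leq\Lambda(\mu_1)$, with equality if and only if $G$ is a path.
\item[(ii)] Let all edges of $G$ have weight $c$, and put $\lambda_k=\Lambda\big(4c\sin^2\frac{\pi k}{2m}\big)$. If $G$ is a path, then $\beta_c=\lambda_1$. If $G$ is a cycle of length $m\geq3$, then
\[
\beta_c=\frac{\lambda_2\lambda_4\cdots\lambda_{2m-2}}{\lambda_3\lambda_5\cdots\lambda_{2m-3}}.
\]
\end{itemize}
\end{theorem}

For the ladder, we recover $\beta_c=\Lambda(2c)=1/\alpha$. For a triangle with $c=1$, we get $\beta_c=\Lambda(3)^2/\Lambda(4)\approx3.94$, while $\Lambda(\mu_1)\approx4.79$. Growth rates of forests with several crossing components on planar strips were computed by Kenyon \cite{Ken}, and related transfer matrices on cylinders are diagonalised in \cite{PRV,BPPR}. The new points in Theorem~\ref{T2} are the link to the walk and the strict inequality. We give a direct proof of all of it.

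The next theorem covers every $\beta>1$. Let
\[
\varrho:=\frac{\log\beta_c}{\log\beta}.
\]
We write $\asymp$ for equality up to factors bounded away from $0$ and $\infty$, and $\Rightarrow$ for convergence in law under $\P$.

\begin{theorem}[Limit Laws]\label{T3}
For every ladder-like graph there is an integer $d\geq1$, equal to $1$ for $G\times\Z$, with the following property. For each $\beta>1$ there is a measure $\Pi$ on $(0,\infty)$ with $\Pi(\beta^d\,\cdot)=\beta_c^{-d}\,\Pi$ and $\Pi((y,\infty))\asymp y^{-\varrho}$ such that:
\begin{itemize}
\item[(i)] If $\beta<\sqrt{\beta_c}$, then $(\ell(X_n)-vn)/\sqrt n$ converges in law to a nondegenerate centred normal distribution.
\item[(ii)] If $\beta=\sqrt{\beta_c}$, the same holds for $(\ell(X_n)-vn)/\sqrt{n\log n}$.
\item[(iii)] If $\sqrt{\beta_c}<\beta<\beta_c$ and $n_k/\beta_c^{dk}\to t\in(0,\infty)$, then
\[
\beta^{-dk}\big(\ell(X_{n_k})-vn_k\big)\Rightarrow-v\,Y_{vt},
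\]
where $Y$ is the centred L\'evy process with L\'evy measure $\Pi$ and no Gaussian part.
\item[(iv)] If $\beta=\beta_c$, then
\[
\frac{\log n}{n}\,\ell(X_n)\longrightarrow\beta_c\log(\beta_c)\,|v'(\beta_c-)|\quad\text{in probability.}
\]
\item[(v)] If $\beta>\beta_c$ and $n_k/\beta^{dk}\to t\in(0,\infty)$, then
\[
\beta_c^{-dk}\,\ell(X_{n_k})\Rightarrow\inf\{u:Y_u>t\},
\]
where $Y$ is the driftless subordinator with L\'evy measure $\Pi$.
\end{itemize}
\end{theorem}

Every sequence of times tending to infinity has a subsequence to which (iii) or (v) applies. So the fluctuations in (iii) are of exact order $n^{1/\varrho}$, and the displacement in (v) is of exact order $n^\varrho$. We do not decide whether $\Pi$ can be a stable L\'evy measure for some parameters. For the ladder, the formula of \cite{GK} gives $v(\beta)\sim1-\alpha\beta$ as $\beta\uparrow1/\alpha$, so the limit in (iv) is $\log(1/\alpha)$.

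Finally, the Einstein relation holds on all ladder-like graphs.

\begin{theorem}[Einstein Relation]\label{T4}
Let $\beta=1$ and $\sigma^2=2v'(1+)=1/(m\kappa)$. For almost every $\CT$, the process $\big(\ell(X_{\lfloor tn\rfloor})/\sqrt{\sigma^2n}\big)_{t\geq0}$ converges in $\P^\CT$-law to standard Brownian motion.
\end{theorem}

\subsection{Organization of the paper}
Section~\ref{S2} describes the tree, estimates the depth of its traps and proves Theorem~\ref{T1}. Section~\ref{S3} evaluates $\beta_c$ by determinants. In Section~\ref{S4} we find the tail of the regeneration times and deduce Theorem~\ref{T3}. Section~\ref{S5} treats the unbiased walk.

The letters $K$ and $\delta$ denote positive constants that may change from line to line. They may depend on the weighted graph, on $\beta$, and on the order of a moment under consideration.

\section{Traps, Conductances and Proof of Theorem~\ref{T1}}\label{S2}
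Fix $r\geq1$ such that any two vertices of $V_n$ are joined by a path with all levels in $(n-r,n+r)$. We call such a path a \emph{link} at level $n$.

\subsection{The spanning tree as a Markov chain}\label{S2.1}
A spanning tree has at least one and at most $m$ ends on each side. Hence it has only finitely many vertices whose removal leaves three or more infinite components. By stationarity, $\CT$ almost surely has none. So $\CT$ has exactly one end on each side, and $\Ray$ is well defined. The levels in $\CT^-(e)$ are bounded above, and those in $\CT^+(e)$ are bounded below.

Let $\pi_n^-$ be the partition of $V_n$ induced by the components of $\CT\cap E_{\leq n}$, with a mark on the class of the infinite component. Define $\pi_n^+$ in the same way from $\CT\cap E_{>n}$, and put $\xi_n=(\pi_n^-,\pi_n^+)$.

\begin{lemma}\label{Lgibbs}
\begin{itemize}
\item[(i)] Let $E'\subset E$ be finite. Given $\CT\setminus E'$, the set $\CT\cap E'$ is chosen with probability proportional to its weight among all completions to a spanning tree.
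\item[(ii)] Given $\xi_n$, the sets $\CT\cap E_{\leq n}$ and $\CT\cap E_{>n}$ are independent. In particular, events $A$ and $B$ determined by these two sets respectively satisfy
\begin{equation}\label{Equasi}
\PP[A\cap B]\leq K\,\PP[A]\,\PP[B].
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Split the edges of a finite graph into two parts, and let $U$ be the set of shared vertices. The admissible configurations on one part depend on the other part only through the partition of $U$ that it induces. This proves (i), and the independence in (ii) with unmarked partitions, on finite graphs.

The partitions are determined by the smallest subtree $\CT[U]$ containing $U$. The events $\{\CT[U]=s\}=\{s\subset\CT\}$ are disjoint cylinder events whose $\PP$-probabilities sum to one. So the joint law of $\CT[U]$ and of any finitely many edges converges along the exhaustion, and both statements pass to the limit. Each mark is determined by its own half of the tree, so conditioning on the marks preserves independence. Finally, \eqref{Equasi} holds with $1/K$ the smallest positive value of $\PP[\xi_n=\cdot\,]$.
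\end{proof}

The \emph{slice} at level $n$ is $\zeta_n=(\pi_{n-1}^-,\CT\cap E_n,\pi_n^+)$, shifted to level $0$. It describes the finite tree obtained by contracting all edges of $\CT$ outside $E_n$, together with the positions of the two ends. Hence it determines $\xi_{n-1}$, $\xi_n$ and $\Ray\cap E_n$.

Let $\Sigma$ be the finite set of slices of two-ended spanning trees. For $z,z'\in\Sigma$, let $M(z,z')$ be the weight of the edge set of $z'$ if the right pair of partitions of $z$ equals the left pair of $z'$, and let $M(z,z')=0$ otherwise.

\begin{lemma}\label{Lchain}
The slices form a stationary irreducible Markov chain on $\Sigma$ with transition matrix
\[
P(z,z')=\frac{M(z,z')\,h(z')}{\theta\,h(z)},
\]
where $\theta$ and $h$ are the Perron eigenvalue and right eigenvector of $M$.
\end{lemma}
\begin{proof}
The slices up to level $n$ are functions of $\xi_n$ and $\CT\cap E_{\leq n}$. The later ones are functions of $\xi_n$ and $\CT\cap E_{>n}$. Thus Lemma~\ref{Lgibbs}(ii) gives the Markov property. It also shows that, among slices of positive probability, $P(z,z')>0$ exactly when $M(z,z')>0$. Ergodicity gives irreducibility on these slices.

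Next, let $t$ be any two-ended spanning tree, and suppose that $t[V_{-1}\cup V_0]$ lies in the levels $[-n,n]$. Prolong this subtree along the bi-infinite path of $t$ until the levels $\pm(n+r)$ are reached. Connect it there by links to the two tails of the bi-infinite path of $\CT$, omitting edges that close cycles. Complete the result to a spanning tree that agrees with $\CT$ outside $E_{(-n-2r,n+2r]}$. This tree has the same slice at level $0$ as $t$. By Lemma~\ref{Lgibbs}(i), every element of $\Sigma$ has positive probability.

By Lemma~\ref{Lgibbs}(i) again, paths of slices with the same length and endpoints have probabilities proportional to their weights. So the product of $P/M$ along a path depends only on its length and endpoints. Fix $z_0$. Comparing powers of two loops at $z_0$ shows that the product along a loop of length $n$ is $\theta^{-n}$, for a constant $\theta$. We may therefore define $h(z)$ as $\theta^n$ times the product along any path of length $n$ from $z_0$ to $z$. This gives the formula for $P$. Since $P$ is stochastic, $Mh=\theta h$.
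\end{proof}

For $e\in\Ray\cap E_0$, let $A_n(e)=\CT^-(e)\cap(V_{n-1}\cup V_n)$, shifted by $-n$. The set $A_0(e)$ is determined by $e$ and $\zeta_0$. For $n\geq1$, every vertex of $V_n$ is joined to $V_{n-1}$ within $\CT\cap E_{>n-1}$, and $\zeta_n$ records these connections. They do not use $e$, so $A_n(e)$ is a fixed function of $A_{n-1}(e)$ and $\zeta_n$. Likewise, for $n\leq-1$, it is a fixed function of $A_{n+1}(e)$ and $\zeta_n$.

The pairs $(\zeta_n,A_n(e))$ thus evolve as finite Markov chains, to the right by means of $P$ and to the left by means of its time reversal. Put
\[
\mathsf u(z,A)=\PP[\zeta_0=z]\cdot\#\{\text{ray edges $e$ of $z$ with }A_0(e)=A\},
\]
and let $\mathsf n(z,A)$ be the number of edges of $z$ with both endpoints in $A$. Let $Q_+$ and $Q_-$ be the two transition matrices, each restricted to the pairs with $A\neq\emptyset$ that can be reached from the support of $\mathsf u$. Then
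\begin{equation}\label{Ebk}
\kappa=\mathsf u\1,\qquad b_k=\mathsf u\,Q_+^k\,\mathsf n,\qquad b_{-k}=\mathsf u\,Q_-^k\,\mathsf n\qquad(k\geq0).
\end{equation}

\subsection{The depth of traps}
Restricting a grove to a subinterval gives a grove with at least as many crossing components. Restricting a spanning tree gives a grove with at least one.

\begin{lemma}\label{Lglue}
For $j=1,2$, the limit $\theta_j$ in \eqref{Ebc} exists, it is positive, and $Z_j(n)\asymp\theta_j^n$.
\end{lemma}
\begin{proof}
By restriction, $Z_j(n+n')\leq Z_j(n)Z_j(n')$. So $\theta_j$ exists and $Z_j(n)\geq\theta_j^n$. Two disjoint crossing paths extend to a grove with two crossing components, whose weight is at least $\delta^n$. Hence $\theta_j>0$.

For the upper bound, let $n,n'>2r$. Let $F$ and $F'$ be groves on $[-n,2r]$ and $[-2r,n']$, each with at least $j$ crossing components. Put
\[
F_0=(F\cap E_{\leq-2r})\cup(F'\cap E_{>2r}),\qquad W=E_{(-2r,2r]}.
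\]
Let $\Gamma$ be the graph obtained from $F_0\cup W$ by contracting the edges of $F_0$. We claim that $\Gamma$ contains $j$ disjoint paths from the image of $V_{-n}$ to the image of $V_{n'}$.

Let $j=2$. By Menger's theorem, it suffices to find one such path avoiding any given vertex $z$ of $\Gamma$. In each of two crossing components of $F$, follow a path from $V_{-n}$ until it first reaches level $r$. These two paths have disjoint images in $\Gamma$, so one of them avoids $z$. In the same way, $F'$ provides a path from $V_{n'}$ to level $-r$ that avoids $z$. The two chosen paths can be joined by a link at level $-r$, and also by a link at level $r$. These links are disjoint and contain no contracted vertex, so one of them avoids $z$. This proves the claim. For $j=1$, use the same construction without $z$.

Adding the $j$ paths to $F_0$ gives a forest with at least $j$ crossing components. In $F_0\cup W$, every vertex is connected to $V_{-n}\cup V_{n'}$: follow $F$ or $F'$ until this set or $V_0$ is reached, and in the latter case take a link to a crossing path. So, as long as some component of our forest misses $V_{-n}\cup V_{n'}$, we can attach it to another component by an edge of $W$. This never merges two crossing components. We end with a grove on $[-n,n']$ that has at least $j$ crossing components.

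Only edges of $W$ were changed. The map from $(F,F')$ to this grove therefore has boundedly many preimages and changes the weight by a bounded factor. Thus
\[
Z_j(a)Z_j(b)\leq K\,Z_j(a+b-4r)\qquad\text{for }a,b>4r.
\]
Iteration gives $Z_j(a)^k\leq K^kZ_j(k(a-4r)+4r)$. Taking $k$th roots and letting $k\to\infty$ yields $Z_j(a)\leq K\theta_j^{a-4r}$.
\end{proof}

Let $\Two[a,b]$ be the event that the restriction of $\CT$ to $[a,b]$ has at least two crossing components. Let $\Trap_k$ be the event that $\CT^-(e)$ meets $V_k$ for some $e\in\Ray\cap E_0$.

\begin{proposition}\label{Ptrap}
For $k\geq1$, we have $\PP[\Trap_k]\asymp\PP[\Two[0,k]]\asymp b_k\asymp\beta_c^{-k}$. Moreover, $\beta_c>1$.
\end{proposition}
\begin{proof}
Clearly $b_k\asymp\PP[\Trap_k]$. On $\Trap_k$, both $\CT^-(e)$ and $\CT^+(e)$ cross $[0,k]$, so $\Trap_k\subset\Two[0,k]$. It remains to bound the probability of the larger event from above and that of the smaller one from below.

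Let $E'=E_{(-2r,k+2r]}$, and condition on $\CT\setminus E'=t\setminus E'$, where $t$ is a two-ended spanning tree. Let $Z^t$ be the total weight of the completions. Then $Z^t\leq Z_1(k+4r)$. For a grove $F$ on $[-2r,k+2r]$ with a crossing component, put
\[
F_0=(t\setminus E')\cup(F\cap E_{(0,k]}),\qquad W=E_{(-2r,0]}\cup E_{(k,k+2r]}.
\]
Then $F_0$ is a forest, and $F_0\cup W$ is connected. Indeed, every vertex is joined to $V_{-r}\cup V_{k+r}$ along $t$ or along $F$. Each of these two levels is connected by links in $W$, and $F$ joins one to the other. Hence $F_0$ extends to a spanning tree by edges of $W$. Counting as in Lemma~\ref{Lglue} gives $Z^t\geq\delta Z_1(k+4r)$. By Lemmas~\ref{Lgibbs} and~\ref{Lglue},
\[
\PP\big[\Two[-2r,k+2r]\big]\leq K\,\frac{Z_2(k+4r)}{Z_1(k+4r)}\leq K\beta_c^{-k}.
\]

Now suppose that $F$ has two crossing components $F^1$ and $F^2$. We form two connected subgraphs of $F_0\cup W$.
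\begin{itemize}
\item $A$ consists of the bi-infinite path of $t$ up to its first visit to $V_{-r}$, a path in $F^1$ crossing $[-r,k]$, and a link at level $-r$ between them.
\item $B$ consists of the bi-infinite path of $t$ from its last visit to $V_{k+r}$, a path in $F^2$ crossing $[0,k+r]$, and a link at level $k+r$ between them.
\end{itemize}
No component of $F_0$ meets both $A$ and $B$. To see this, note that each component lies below level $0$, or within $[0,k]$, or above level $k$. The levels of $A$ are at most $k$, those of $B$ are at least $0$, and within $[0,k]$ they lie in different components of $F$.

By adding edges of $W$, we can therefore extend $F_0$ to a spanning forest with exactly two components, one containing the vertices of $A$ and the other those of $B$. Both meet $V_0$. A link at level $0$ then contains an edge $e$ joining them. After adding $e$, we have a spanning tree in which $e$ is a ray edge, $|\ell(e)|<r$, and the left part of $e$ meets $V_k$. Again the map has boundedly many preimages and changes weights by a bounded factor. By stationarity, for $k>r$,
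\[
2r\,\PP[\Trap_{k-r}]\geq\delta\,\frac{Z_2(k+4r)}{Z_1(k+4r)}\geq\delta\beta_c^{-k}.
\]
Finally, $\PP[\Trap_k]\to0$, because the levels in $\CT^-(e)$ are bounded above. This forces $\beta_c>1$.
\end{proof}

For $x\in V$, let $H(x)$ be $\ell(x)$ minus the lowest level of a vertex on the path in $\CT$ from $x$ to $+\infty$. Suppose that $x\in V_n$ and $H(x)>k\geq1$. Then this path crosses $[n-k,n]$, leaves it on the left, and crosses it again. Hence
\begin{equation}\label{EH}
\{H(x)>k\}\subset\Two[n-k,n],\qquad\PP[H(x)>k]\leq K\beta_c^{-k}.
\end{equation}

\subsection{Conductances and regeneration times}\label{S2.3}
Let $\beta>1$. Each $\CT^-(e)$ has finite total conductance, so the walk leaves it almost surely. Let $\CR(x)$ be the sum of $1/C(e)$ along the path from $x$ to $+\infty$. Each level has boundedly many edges, so $\CR(x)\leq K\beta^{H(x)-\ell(x)}$. The walk is thus transient, and the unit current from $x$ flows along this path. The Green function is
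\begin{equation}\label{Egreen}
g(x,y)=C(y)\,\CR(x\wedge y)\leq K\beta^{H(y)},
\end{equation}
where $x\wedge y$ is the vertex at which the paths from $x$ and $y$ to $+\infty$ merge. The number $N(y)$ of visits to $y$ is dominated by a geometric variable with mean $g(y,y)$. So, for every starting point and every $p\geq1$,
\begin{equation}\label{EN}
\E^\CT[N(y)^p]^{1/p}\leq K\beta^{H(y)}.
\end{equation}
If $x\in\CT^-(e)$ and $y\in\CT^+(e)$ for some ray edge $e$, then $g(x,y)$ equals
\begin{equation}\label{Egbar}
\bar g(y):=C(y)\sum_{f\in\Ray:\;y\in\CT^-(f)}\beta^{-\ell(f)}.
\end{equation}

We now cut the tree into independent pieces. The sets $A_n(e)$, $|n|\leq R$, are determined by $e$ and $\zeta_{-R},\dots,\zeta_R$. Hence we can fix $R$, an edge $e_*\in E_0$, and a word $(z_{-R},\dots,z_R)$ of positive probability whose occurrence implies the following: $e_*\in\Ray$, all levels in $\CT^-(e_*)$ are less than $R$, and all levels in $\CT^+(e_*)$ exceed $-R$.

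Let $\dots<\ell_0<\ell_1<\dots$ be the centres of the occurrences of this word, with $\ell_0$ the first one that is at least $R$. Let $e_i$ be $e_*$ shifted by $\ell_i$, with endpoints $x_i^\pm\in\CT^\pm(e_i)$. The top level of $\CT^-(e_i)$ is $\ell_i$ plus a constant, so the $e_i$ appear on $\Ray$ in increasing order. Note that $o\in\CT^-(e_0)$.

The \emph{piece} $B_i=\CT^+(e_{i-1})\cap\CT^-(e_i)$ lies in the levels $(\ell_{i-1}-R,\ell_i+R)$. The slices from $\ell_{i-1}-R$ to $\ell_i+R$ determine $B_i$ and the values of $H$ on it. We regard these slices as part of the piece. By the strong Markov property of the chain of words, the shifted pieces $B_i$, $i\geq1$, are i.i.d., and $\ell_i-\ell_{i-1}$ has an exponential moment.

Call $i\geq0$ a \emph{regeneration index} if the walk crosses $e_i$ exactly once. Let $I_0<I_1<\dots$ be these indices, and let $t_j$ be the hitting time of $x^+_{I_j}$. The $j$th \emph{block} consists of the pieces $B_i$ with $I_{j-1}<i\leq I_j$, together with the path of the walk in them. Its duration and length are
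\[
\Delta_j=t_j-t_{j-1},\qquad J_j=\ell_{I_j}-\ell_{I_{j-1}}.
\]

\begin{lemma}\label{Lreg}
For the walk started at $x_0^+$, the first regeneration index $I\geq1$ satisfies
\begin{equation}\label{EI}
\P^\CT[I\geq i]\leq Ke^{-\delta i},
\end{equation}
uniformly in $\CT$. Under $\P$, the shifted blocks are i.i.d. Their law $\P^*$ is that of the first $I$ pieces and the walk in them, for the annealed walk started at $x_0^+$ and conditioned never to visit $x_0^-$. The conditioning event has probability at least $\delta$, and $J$ has an exponential moment under $\P^*$.
\end{lemma}
\begin{proof}
By the choice of the word, $\CR(x_i^\pm)\asymp\beta^{-\ell_i}$ uniformly in $\CT$. From $x_i^+$, the walk avoids $x_i^-$ forever with probability $\beta^{-\ell_i}/\CR(x_i^-)\geq\delta$. From $x_{i+k}^+$, it hits $x_i^-$ with probability $\CR(x_{i+k}^+)/\CR(x_i^-)\leq K\beta^{-k}$.

First try $e_1$. If the edge on trial is crossed a second time, try the first $e_i$ that has not been crossed by then. Given the past, a trial succeeds with probability at least $\delta$. It fails and advances the index by more than $k$ with probability at most $K\beta^{-k}$. For small $\varepsilon>0$, the expectation of $e^{\varepsilon\cdot\text{advance}}\1_{\text{failure}}$ is therefore bounded by a constant smaller than one. Summing over the number of trials gives \eqref{EI}.

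For independence we argue as in \cite{SZ}. The event $\{I_j=i\}$ is the intersection of two events. The first is determined by the walk up to the hitting time of $x_i^+$ and by the slices up to $\ell_i+R$. The second says that the walk never visits $x_i^-$ afterwards, and it involves only the slices from $\ell_i-R$ on. The two sets of slices overlap only in the fixed word. The strong Markov properties of the walk and of the slices give the claim. The exponential moment of $J$ follows from \eqref{EI} and that of $\ell_1-\ell_0$.
\end{proof}

We will use the following identity several times. Let $\psi(x)\geq0$, $x\in V$, have uniformly bounded second moments under $\P$. Suppose that on each block these variables are given by one fixed function of the shifted block. The law of large numbers and uniform integrability give
\begin{equation}\label{Ereward}
\E^*\Big[\sum_{x\in\text{block}}\psi(x)\Big]=\E^*[J]\,\lim_{n\to\infty}\frac1n\sum_{0<\ell(x)\leq n}\E[\psi(x)].
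\end{equation}

\subsection{Proof of Theorem~\ref{T1}}
Let $\Delta^{(k)}$ be the time that the walk spends in a block at vertices with $H\leq k$. By \eqref{EN}, we may apply \eqref{Ereward} to $\psi(x)=N(x)\1_{\{H(x)\leq k\}}$. Since $g(o,x)=\bar g(x)$ on $\CT^+(e_0)$, we obtain
\begin{equation}\label{Etrunc}
\E^*[\Delta^{(k)}]=\E^*[J]\;\EE\Big[\sum_{x\in V_0}\bar g(x)\1_{\{H(x)\leq k\}}\Big].
\end{equation}
In \eqref{Egbar}, shift each pair of a vertex and a ray edge so that the edge has level $0$. This gives
\begin{equation}\label{Eshift}
\EE\Big[\sum_{x\in V_0}\bar g(x)\Big]=\EE\Big[\sum_{e\in\Ray\cap E_0}\;\sum_{x\in\CT^-(e)}C(x)\Big]=\Psi(\beta),
\end{equation}
because the inner sum counts $e$ once and every edge of $\CT^-(e)$ twice. Letting $k\to\infty$ in \eqref{Etrunc}, we get $\E^*[\Delta]=\E^*[J]\Psi(\beta)$.

Let $\nu(n)=\max\{j:t_j\leq n\}$. At time $n$ the walker is in block $\nu(n)+1$. Since $J$ has an exponential moment, almost surely
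\begin{equation}\label{Epos}
\ell(X_n)=J_1+\dots+J_{\nu(n)}+O(\log n).
\end{equation}
The law of large numbers gives $v=\E^*[J]/\E^*[\Delta]$, also when the denominator is infinite. This is \eqref{Espeed}.

The $b_k$ are bounded, and $b_k\asymp\beta_c^{-k}$ for $k\geq1$ by Proposition~\ref{Ptrap}. This proves (i).

The same proposition gives $\mathsf uQ_+^k\1\asymp\beta_c^{-k}$. All states of $Q_+$ can be reached from the support of $\mathsf u$, so its spectral radius is $1/\beta_c$. For $1<\beta<\beta_c$, summing the geometric series in \eqref{Ebk} yields
\begin{equation}\label{Ematrix}
\frac1{v(\beta)}=\mathsf u\1+2\,\mathsf u\,(\mathrm{Id}-\beta Q_+)^{-1}\mathsf n+2\,\mathsf u\,Q_-(\beta\,\mathrm{Id}-Q_-)^{-1}\mathsf n.
\end{equation}
This rational function is of order $1/(\beta_c-\beta)$ as $\beta\uparrow\beta_c$. So its pole is simple, and
\begin{equation}\label{Epole}
\Psi(\beta)\sim\frac{a_c}{1-\beta/\beta_c},\qquad a_c:=\frac1{\beta_c\,|v'(\beta_c-)|}\in(0,\infty).
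\end{equation}
A grove on $[0,n]$ has $mn+O(1)$ edges, so $\EE[\#(\CT\cap E_0)]=m$. Since $\CT^-(e)$ contains all tree edges of sufficiently low level and $\PP$ is mixing, $b_{-k}\to m\kappa$ as $k\to\infty$. Therefore $\Psi(\beta)\sim2m\kappa/(\beta-1)$ as $\beta\downarrow1$. This proves (ii).

Finally, $\Psi(e^\lambda)$ is the Laplace transform of a positive measure on $\Z$ that is not a point mass. Its logarithm is strictly convex by H\"older's inequality. Since $v$ vanishes at both ends of $(1,\beta_c)$, (iii) follows. \qed

\section{Critical bias of product graphs, proof of Theorem~\ref{T2}}\label{S3}
Let $G_n=G\times\{1,\dots,n\}$, and fix distinct vertices $a,b$ of $G$. Let $z_n^+$ be the total weight of the two-component spanning forests of $G_n$ in which one component contains $(a,1),(a,n)$ and the other contains $(b,1),(b,n)$. Define $z_n^-$ in the same way with $(a,n)$ and $(b,n)$ exchanged.

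We use an elementary fact about two tokens on a connected graph, moved one at a time to a free neighbour. They can be brought to any unordered pair of positions. If $G$ is not a path, they can also be exchanged, using a cycle or a vertex of degree at least three. By making at most one move per level, we turn such a motion into two disjoint paths in $G\times\Z$.

\begin{lemma}\label{Lbox}
The total weight of the spanning trees of $G_n$ has growth rate $\theta_1$, and $z_n^++z_n^-$ has growth rate $\theta_2$.
\end{lemma}
\begin{proof}
Deleting the edges within level $1$ turns these trees and forests into groves on $[1,n]$ with at least one, respectively two, crossing components. Conversely, a grove with a crossing component becomes a spanning tree after adding edges within the levels $1$ and $n$. If it has two crossing components, prolong them on both sides by disjoint paths, over a fixed number of levels, to the positions $\{a,b\}$. Then attach all other components using edges within the levels at most $1$ or at least $n$. All these maps have boundedly many preimages and change weights by bounded factors.
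\end{proof}

Let $L$ be a positive semidefinite matrix supported on the diagonal and the edges of $G$. Let $\mu_0\leq\dots\leq\mu_{m-1}$ be its eigenvalues, with $\mu_1>0$, and let $\phi_i$ be corresponding orthonormal eigenvectors. Let $L_n$ be the Laplacian of the path $\{1,\dots,n\}$, and put
\[
\mathbf L=L\otimes\mathrm{Id}+\mathrm{Id}\otimes L_n,\qquad
\mathsf D_n(L)=\det\mathbf L\cdot\det\Big(\mathbf L^{-1}\big((s,1),(s',n)\big)\Big)_{s,s'\in\{a,b\}}.
\]
By Jacobi's identity, $\mathsf D_n(L)$ is a signed minor of $\mathbf L$, so it is defined for singular $L$ too. Expanding this minor over permutations gives the standard path expansion (compare \cite{Fom})
\begin{equation}\label{Epaths}
\mathsf D_n(L)=\sum_\gamma\sgn(\gamma)\prod_{\{x,y\}\in\gamma}\big(-\mathbf L(x,y)\big)\;\det\mathbf L_{\gamma^c}.
\end{equation}
Here $\gamma$ runs over the pairs of disjoint self-avoiding paths from $\{a,b\}\times\{1\}$ to $\{a,b\}\times\{n\}$. The sign is $-1$ if the paths exchange $a$ and $b$, and $\mathbf L_{\gamma^c}$ is the restriction of $\mathbf L$ to the vertices off $\gamma$.

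We can also diagonalise. We have
\[
p_n(\mu):=\det(\mu+L_n)=\mu\,\frac{\Lambda(\mu)^n-\Lambda(\mu)^{-n}}{\Lambda(\mu)-\Lambda(\mu)^{-1}}\quad(\mu>0),\qquad p_n(0)=0,
\]
and the $(1,n)$ entry of $(\mu+L_n)^{-1}$ is $1/p_n(\mu)$. The Cauchy--Binet formula gives
\[
\mathsf D_n(L)=\sum_{i<j}\big(\phi_i(a)\phi_j(b)-\phi_i(b)\phi_j(a)\big)^2\prod_{k\neq i,j}p_n(\mu_k).
\]
As $\phi_0$ and $\phi_1$ are linearly independent, we can choose $a,b$ so that the coefficient for $(i,j)=(0,1)$ is positive. With this choice,
\begin{equation}\label{Edet}
\mathsf D_n(L)\asymp\prod_{k\geq2}\Lambda(\mu_k)^n.
\end{equation}

Now let $L$ be the Laplacian of $G$. By the matrix-tree theorem, the spanning trees of $G_n$ have total weight $m^{-1}\prod_{k\geq1}p_n(\mu_k)$. Hence
\begin{equation}\label{Etheta1}
\theta_1=\prod_{k\geq1}\Lambda(\mu_k).
\end{equation}
By the same theorem, $\det\mathbf L_{\gamma^c}$ is the weight of the forests rooted at the vertices of $\gamma$. So \eqref{Epaths} and \eqref{Edet} give
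\begin{equation}\label{Esigned}
z_n^+-z_n^-=\mathsf D_n(L)\asymp\big(\theta_1/\Lambda(\mu_1)\big)^n.
\end{equation}

\medskip\noindent\textbf{Case 1: $G$ is a path.}
By planarity, $z_n^-=0$. Lemma~\ref{Lbox} and \eqref{Esigned} give $\beta_c=\Lambda(\mu_1)$. For constant weights, $\mu_1=4c\sin^2\frac\pi{2m}$.

\medskip\noindent\textbf{Case 2: $G$ is not a path.}
Take a forest counted by $z_n^\pm$. Cut it between two consecutive levels whenever its edges between these levels are exactly the two at $a$ and $b$. Each component uses one of these two edges, so the resulting parts are forests of the same kind. Conversely, any such parts can be concatenated, and their signs multiply. Let $f^\pm(x)$ be the generating functions, by number of levels, of the parts of either sign that cannot be cut further. For $0<x<1/\theta_2$ we get $f^+(x)+f^-(x)<1$ and
\[
1+\sum_{n\geq1}(z_n^+\pm z_n^-)x^n=\frac1{1-f^+(x)\mp f^-(x)}.
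\]
The tokens can be exchanged, so $f^-\not\equiv0$. The series with the minus sign is at most $1/(2f^-(x))$, and hence stays bounded as $x\uparrow1/\theta_2$. By \eqref{Esigned}, this forces $\theta_1/\Lambda(\mu_1)<\theta_2$. Thus $\beta_c<\Lambda(\mu_1)$, and (i) is proved.

\medskip\noindent\textbf{The value for a cycle.}
Number the vertices $1,\dots,m$, and call the copies of the edge $\{m,1\}$ \emph{seam edges}. Let $\tilde L$ be $L$ with the signs of the entries $(m,1)$ and $(1,m)$ reversed. This is a bundle Laplacian in the sense of \cite{Kenb}. Its eigenvalues are $4c\sin^2\frac{(2k+1)\pi}{2m}$ for $k=0,\dots,m-1$, and the two smallest belong to $k=0$ and $k=m-1$. Choose $a<b$ so that \eqref{Edet} holds for $\tilde L$. We claim that
\begin{equation}\label{Etwist}
\mathsf D_n(\tilde L)=z_n^++z_n^-.
\end{equation}

A cycle in $G_n$ that avoids $\gamma$ cannot wind around the cylinder, so it has an even number of seam edges. Therefore $\tilde{\mathbf L}_{\gamma^c}$ is conjugate to $\mathbf L_{\gamma^c}$ by a diagonal matrix of signs, and the two determinants agree.

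Next, lift the two paths to $\Z\times\{1,\dots,n\}$, starting at $a$ and $b$. By planarity, their endpoints satisfy $y_1<y_2<y_1+m$. So, for some $q\in\Z$, the pair $(y_1,y_2)$ equals $(a+qm,b+qm)$ if $\sgn(\gamma)=1$, and $(b+qm,a+(q+1)m)$ if $\sgn(\gamma)=-1$. The number of seam edges in $\gamma$ is even in the first case and odd in the second. All terms in \eqref{Epaths} thus become positive, which proves \eqref{Etwist}.

By Lemma~\ref{Lbox} and \eqref{Edet}, $\theta_2=\lambda_3\lambda_5\cdots\lambda_{2m-3}$. By \eqref{Etheta1}, $\theta_1=\lambda_2\lambda_4\cdots\lambda_{2m-2}$. This completes the proof. \qed

\section{Limit laws, proof of Theorem~\ref{T3}}\label{S4}
Throughout this section $\beta>1$. Recall that $\beta^\varrho=\beta_c$.

\subsection{The order of the tail of the regeneration times}
We first show that the vertices of a piece with large $H$ lie close together. Let $\mathcal L_k$ be the set of levels of the vertices $x\in B_1$ with $H(x)>k$.

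\begin{lemma}\label{Lcluster}
For $k\geq1$ and $s\geq0$, we have $\PP[\mathcal L_k\neq\emptyset,\ \diam\mathcal L_k=s]\leq K\beta_c^{-k}e^{-\delta s}$.
\end{lemma}
\begin{proof}
Let $D$ be the event that some $x\in V_0$ and $y\in V_s$ lie in the same piece and both have $H>k$. Counting pieces and levels with the ergodic theorem shows that the probability in the lemma is at most $m\,\EE[\ell_1-\ell_0]\,\PP[D]$.

By \eqref{EH}, $D\subset\Two[-k,0]\cap\Two[s-k,s]$. This settles $s=0$. If $1\leq s\leq k$, the second event implies $\Two[0,s]$, and \eqref{Equasi} gives $\PP[D]\leq K\beta_c^{-k-s}$. If $s>k$, then \eqref{Equasi} gives $\PP[D]\leq K\beta_c^{-2k}$. In addition, $\PP[D]\leq Ke^{-\delta s}$, because on $D$ no $\ell_i$ lies in $[R,s-R]$. The geometric mean of the last two bounds gives the claim.
\end{proof}

\begin{proposition}\label{Porder}
For $k\geq1$, $t\geq1$ and $p>\max(\varrho,1)$,
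\begin{equation}\label{Eorder}
\P^*[\Delta\neq\Delta^{(k)}]\leq K\beta_c^{-k},\qquad
\E^*\big[(\Delta^{(k)})^p\big]\asymp\beta^{pk}\beta_c^{-k},\qquad
\P^*[\Delta>t]\asymp t^{-\varrho}.
\end{equation}
\end{proposition}
\begin{proof}
The bound \eqref{EI} is uniform in $\CT$. With Lemma~\ref{Lcluster}, it shows that the block contains a vertex with $H>k$ with probability at most $K\sum_ie^{-\delta i}\beta_c^{-k}$. This is the first claim.

By Lemma~\ref{Lcluster}, the number of vertices in a piece with $H=j$ has $L^p$ norm at most $K\beta_c^{-j/p}$. (For $j\leq1$, use the exponential moment of the size of a piece.) By \eqref{EN}, \eqref{EI} and the Cauchy--Schwarz inequality, the quenched $L^p$ norm of $N(x)\1_{\{I\geq i\}}$ is at most $Ke^{-\delta i}\beta^{H(x)}$. Apply Minkowski's inequality, first for the walk and then for the tree. We get
\[
\E^*\big[(\Delta^{(k)})^p\big]^{1/p}\leq K\sum_{i\geq1}e^{-\delta i}\sum_{j=0}^k\beta^j\beta_c^{-j/p}\leq K\beta^k\beta_c^{-k/p}.
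\]
Together with the first claim and Markov's inequality, this gives $\P^*[\Delta>\beta^k]\leq K\beta_c^{-k}$.

We turn to the lower bounds. By Proposition~\ref{Ptrap}, with probability at least $\delta\beta_c^{h-k}$ there are $x\in V_0$ and $e\in\Ray\cap E_{h-k}$ with $x\in\CT^-(e)$. Then $\bar g(x)\geq\beta^{k-h}$. By \eqref{EH}, for a large fixed $h$ we lose at most half of this probability by requiring $H(x)\leq k$. Apply \eqref{Ereward} to $\psi(x)=N(x)^p\1_{\{H(x)\leq k\}}$ and use Jensen's inequality. For $k>h$, this gives
\[
\E^*\big[(\Delta^{(k)})^p\big]\geq\E^*[J]\;\EE\Big[\sum_{x\in V_0}\bar g(x)^p\1_{\{H(x)\leq k\}}\Big]\geq\delta\beta^{pk}\beta_c^{-k}.
\]
For $k\leq h$ the moment is positive, since every level has a ray vertex with $H=0$. This proves the second claim.

Put $U=\Delta^{(k)}/\beta^k$. For small $\varepsilon>0$, uniformly in $k$, we have $\E^*[U^{p+1};U\leq\varepsilon]\leq\varepsilon\E^*[U^p]\leq\frac12\E^*[U^{p+1}]$. By the Cauchy--Schwarz inequality,
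\[
\P^*[\Delta>\varepsilon\beta^k]\geq\frac{\E^*[U^{p+1}]^2}{4\,\E^*[U^{2p+2}]}\geq\delta\beta_c^{-k}.\qedhere
\]
\end{proof}

\subsection{The exact tail}
To describe the far end of a deep trap, we explore the tree from level $0$ to the left. For $j\geq0$, let $W_j$ consist of $\zeta_0$, $\zeta_{-j}$, and the map that sends each $x\in V_0$ to the class of $\pi_{-j}^+$ with which it is connected in $\CT\cap E_{>-j}$. Since $W_{j+1}$ is a function of $W_j$ and $\zeta_{-j-1}$, this is a finite Markov chain.

The state $W_j$ determines which edges of $E_{-j}$ lie on $\Ray$, and which lie on the path from $x\in V_0$ to $+\infty$. This path avoids $E_{\leq-j}$ exactly when $x$ is sent to the marked class. Kill the chain at the first time $\tau$ at which this holds for all $x\in V_0$. Let $Q$ be the transition matrix of the killed chain on the states that it can reach. Let $d$ be the least common multiple of the periods of its irreducible classes.

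\begin{lemma}\label{Lperiod}
The matrices $(\beta_cQ)^k$ converge as $k\to\infty$ in $d\N$. For $G\times\Z$, we have $d=1$.
\end{lemma}
\begin{proof}
By \eqref{EH}, $\PP[\tau>j]\leq K\beta_c^{-j}$. So the powers of $\beta_cQ$ are bounded. Its eigenvalues therefore have modulus at most one, and those of modulus one are semisimple. By the Perron--Frobenius theorem, the latter are $d$th roots of unity. This gives the convergence.

In $G\times\Z$, we may insert between any two slices a level with all $m$ edges in the direction of $\Z$ and no others. This preserves the spanning tree property, the partitions and the map in $W_j$. Every cycle of $Q$ can thus be lengthened by one, so $d=1$.
\end{proof}

\begin{proposition}\label{Pexact}
As $k\to\infty$ in $d\N$, the measures $\beta_c^k\,\P^*[\Delta/\beta^k\in\cdot\,]/\E^*[J]$ converge vaguely on $(0,\infty)$. The limit $\Pi$ satisfies $\Pi(\beta^d\,\cdot)=\beta_c^{-d}\Pi$ and $\Pi((y,\infty))\asymp y^{-\varrho}$.
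\end{proposition}
\begin{proof}
The properties of $\Pi$ follow from the convergence and \eqref{Eorder}. Let $\varphi:[0,\infty)\to[0,1]$ be nondecreasing and Lipschitz, and let it vanish near $0$. By the upper tail bound in \eqref{Eorder}, it suffices to show that $\beta_c^k\E^*[\varphi(\Delta/\beta^k)]$ converges for every such $\varphi$.

\medskip\noindent\emph{Step 1: only deep vertices matter.}
Fix $h\in\N$, and call $x$ \emph{deep} if $H(x)>k-h$. The time spent at deep vertices of the block is $\Delta'=\Delta-\Delta^{(k-h)}$. Distinguish whether $\Delta^{(k-h)}$ exceeds $\varepsilon\beta^k$ or not. By \eqref{Eorder}, for $p>\max(\varrho,1)$ and with $K$ depending on $\varphi$,
\[
0\leq\beta_c^k\,\E^*\big[\varphi(\Delta/\beta^k)-\varphi(\Delta'/\beta^k)\big]\leq K\varepsilon+K\varepsilon^{-p}\beta^{-(p-\varrho)h}.
\]
The right side is small if we take first $\varepsilon$ small and then $h$ large. So it suffices to prove convergence with $\Delta'$ in place of $\Delta$, for each fixed $h$.

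\medskip\noindent\emph{Step 2: reduction to a window of fixed length.}
Let $\Theta[a,b]$ be $\beta^{-k}$ times the total time spent at deep vertices with levels in $[a,b]$. Fix $q\geq1$ and put
\[
\psi_n=\varphi\big(\Theta[n,n+q]\big)-\varphi\big(\Theta[n+1,n+q]\big)\in[0,1].
\]
This vanishes unless level $n$ has a deep vertex. The deep vertices of $B_i$ have levels in $(\ell_{i-1}-R+k-h,\ \ell_i+R)$. For large $k$, deep vertices of different pieces are therefore more than $q$ levels apart. We assign $\psi_n$ to the first deep vertex of level $n$, in a fixed order of $S$. It is then a function of the block containing that vertex.

If the deep levels of a block have diameter at most $q$, the sum of its $\psi_n$ telescopes to $\varphi(\Delta'/\beta^k)$. Otherwise the two differ by at most the number of deep levels. In that case, either two pieces of the block have deep vertices, or the deep levels of one piece have diameter greater than $q$. By \eqref{EI}, Lemma~\ref{Lcluster} and the independence of the pieces, the expected error is at most
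\[
K\beta_c^{2(h-k)}+K\beta_c^{h-k}e^{-\delta q}.
\]
After multiplication by $\beta_c^k$, this tends to zero as $k\to\infty$ and then $q\to\infty$.

Let $\Phi_{k,q}$ be the quenched expectation of $\varphi(\Theta[0,q])$ for a walk started on $\Ray$ sufficiently far to the left. By \eqref{Ereward} and stationarity, the expected sum of the $\psi_n$ over a block is $\E^*[J]\,\EE[\Phi_{k,q}-\Phi_{k,q-1}]$. It remains to show that $\beta_c^k\EE[\Phi_{k,q}]$ converges for each fixed $q\geq0$.

\medskip\noindent\emph{Step 3: reduction to the Green function.}
Let $U=V_0\cup\dots\cup V_q$, and let $U'$ be the set of its deep vertices. Let $\Gamma_k$ be the array of the numbers $\beta^{-k}\bar g(x)$ and $\beta^{-k}g(x,y)$ for $x,y\in U$. By the Markov property, the time $T$ spent in $U'$ satisfies Kac's moment formula
\[
\E^\CT[T(T+1)\cdots(T+p-1)]=p!\sum_{x_1,\dots,x_p\in U'}\bar g(x_1)g(x_1,x_2)\cdots g(x_{p-1},x_p).
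\]
Suppose that, along a sequence of trees with $k\to\infty$, the pair $(U',\Gamma_k)$ converges. Then all moments of $T/\beta^k$ converge, and their limits grow at most like $p!$ times an exponential in $p$. So the law of $T/\beta^k$ converges, and the limit depends only on the limit of $(U',\Gamma_k)$. By the extended continuous mapping theorem, it suffices to prove weak convergence of the finite measures
\begin{equation}\label{Emeas}
\beta_c^k\,\PP\big[(U',\Gamma_k)\in\cdot\;,\ U'\neq\emptyset\big].
\end{equation}

\medskip\noindent\emph{Step 4: convergence of the Green function.}
If $U'\neq\emptyset$, then $\tau=k+i$ for some $i>-h-q$. The part of \eqref{Emeas} with a given $i$ has mass at most $K\beta_c^{-i}$, so we may fix $i$.

Let $\omega=(\zeta_1,\dots,\zeta_{q+1})$. Together with $\zeta_0$, it determines $C(x)$ for $x\in U$, as well as the vertices of $V_0$ to which $x$ is connected in $\CT\cap E_{>0}$. Hence $\omega$ and $W_j$ determine the edges of $E_{-j}$ on the path from $x$ to $+\infty$. Take $s>i+h+q$. On $\{\tau=k+i\}$, the set $U'$ is a function of
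\[
(\omega,W_{\tau-s},\dots,W_{\tau-1}),
\]
and this function does not depend on $k$. By \eqref{Egreen} and \eqref{Egbar}, the same holds for $\Gamma_k$ up to an error $O(\beta^{q+i-s})$, which comes from the resistances at levels above $s-\tau$.

Given $\zeta_0$, the vector $\omega$ is independent of $(W_j)$. So the probability that $\tau=k+i$ and that the displayed vector takes a given value is a fixed linear function of $Q^{k+i-s}$. Multiplied by $\beta_c^k$, it converges along $d\N$ by Lemma~\ref{Lperiod}. Letting $s\to\infty$ proves the convergence of \eqref{Emeas}.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Let $T(u)=\sum_{j\leq u/\E^*[J]}\Delta_j$. By \eqref{Eorder}, for $p>\varrho$,
\[
\beta_c^k\,\E^*\big[(\Delta/\beta^k)^p;\ \Delta\leq\varepsilon\beta^k\big]\leq K\varepsilon^{p-\varrho}.
\]
For $\varrho>1$, we also have $\beta_c^k\,\E^*[\Delta/\beta^k;\Delta>y\beta^k]\leq Ky^{1-\varrho}$. With Proposition~\ref{Pexact}, these bounds verify the conditions of the classical limit theorem for i.i.d.\ triangular arrays \cite[Chapters 15 and 16]{Kal}. As $k\to\infty$ in $d\N$, we obtain in the Skorohod space
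\begin{align}
\big(\beta^{-k}\,T(u\beta_c^k)\big)_{u\geq0}&\Rightarrow Y&&\text{if }\varrho<1,\label{Esub}\\
\big(\beta^{-k}(T(u\beta_c^k)-u\beta_c^k/v)\big)_{u\geq0}&\Rightarrow Y&&\text{if }1<\varrho<2,\label{Elevy}
\end{align}
with $Y$ as in (v) and (iii) respectively.

\medskip\noindent\textbf{Case 1: $\varrho<1$.}
Since $\Pi$ has infinite mass, $Y$ is strictly increasing. So first passage times converge in \eqref{Esub}. By \eqref{Epos} and the law of large numbers for the $J_j$, this proves (v).

\medskip\noindent\textbf{Case 2: $\varrho=1$.}
For $x\in V_0$, let $\bar g_k(x)$ be defined as in \eqref{Egbar}, but with the sum restricted to $\ell(f)\geq-k$. It equals $\bar g(x)$ if $H(x)\leq k$, and it is always at most $K\beta_c^k$. By \eqref{EH}, \eqref{Etrunc} and the shift used in \eqref{Eshift},
\[
\frac{\E^*[\Delta^{(k)}]}{\E^*[J]}=\EE\Big[\sum_{x\in V_0}\bar g_k(x)\Big]+O(1)=2\sum_{j=0}^kb_j\beta_c^j+O(1).
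\]
By \eqref{Epole} and the Hardy--Littlewood Tauberian theorem, the right side is asymptotic to $a_ck$. Furthermore, by \eqref{Eorder},
\[
\big|\E^*[\Delta\wedge\beta_c^k]-\E^*[\Delta^{(k)}]\big|\leq\beta_c^k\,\P^*[\Delta\neq\Delta^{(k)}]+\beta_c^{-k}\,\E^*\big[(\Delta^{(k)})^2\big]\leq K.
\]
Hence $\E^*[\Delta\wedge t]\sim\E^*[J]\,a_c\log t/\log\beta_c$.

Truncate the summands of $T(u)$ at $u\log u$. This changes the sum with probability $O(1/\log u)$, and the truncated sum has variance $O(u^2\log u)$. So $T(u)/(u\log u)\to a_c/\log\beta_c$ in probability. Inverting and using \eqref{Epos}, we get $\ell(X_n)\log n/n\to\log(\beta_c)/a_c$ in probability. By \eqref{Epole}, this is (iv).

\medskip\noindent\textbf{Case 3: $\varrho>1$.}
Now $\nu(n)/n\to v/\E^*[J]$ almost surely, and the age $n-t_{\nu(n)}$ of the renewal process is tight. By \eqref{Epos},
\begin{equation}\label{Ecentre}
\ell(X_n)-vn=\sum_{j\leq\nu(n)}(J_j-v\Delta_j)+O(\log n)
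\end{equation}
in probability. The summands are i.i.d.\ and centred. In each case below, their rescaled partial sums converge as processes to a limit without fixed jumps. We may therefore replace $\nu(n)$ by $vn/\E^*[J]$.

If $\varrho>2$, the summands have finite variance. The variance is positive, because $J$ has an exponential moment and $\Delta$ does not. Donsker's theorem gives (i).

If $\varrho=2$, Proposition~\ref{Pexact} shows that, along $k\in d\N$,
\[
\int_{\beta^k}^{\beta^{k+d}}2y\,\P^*[\Delta>y]\,dy\longrightarrow\E^*[J]\int_1^{\beta^d}2y\,\Pi((y,\infty))\,dy\in(0,\infty).
\]
So the second moment of $\Delta$ truncated at $t$ is asymptotic to a positive multiple of $\log t$. Thus $\Delta$ is in the domain of attraction of the normal law, with norming proportional to $\sqrt{n\log n}$. The centred sums of the $J_j$ are of order $\sqrt n$, and (ii) follows.

If $1<\varrho<2$, the centred sums of the $J_j$ are again negligible, and (iii) follows from \eqref{Elevy} and \eqref{Ecentre}. \qed

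\section{Einstein relation: proof of Theorem~\ref{T4}}\label{S5}
Let $\beta=1$. Number the vertices of $\Ray$ by consecutive integers from left to right. Let $\chi(x)$ be the number of the ray vertex closest to $x$ in $\CT$, normalised by $\chi(o)=0$. Then $\chi$ is harmonic. So $\chi(X_n)$ is a martingale under $\P^\CT$, with increments $\pm1$ on steps along $\Ray$ and $0$ on all other steps.

Consider the tree shifted to the level of the walker, together with the walker's coordinate $s\in S$. This is a Markov chain. It is reversible for the probability measure $\deg_\CT(s,0)\,\PP[d\CT]/(2m)$. It is ergodic, since $\CT$ is connected and $\PP$ is ergodic. Under this measure, a step is along $\Ray$ with probability $2\kappa/(2m)$. Hence the predictable quadratic variation of $\chi(X_n)$ is almost surely asymptotic to $n\kappa/m$. By the functional central limit theorem for martingales with bounded increments, $\chi(X_{\lfloor tn\rfloor})/\sqrt n$ converges to Brownian motion with variance $\kappa/m$, for almost every $\CT$.

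The pieces of Section~\ref{S2.3} do not depend on $\beta$. The number of ray edges between $e_0$ and $e_i$ differs by a bounded amount from the number of ray edges with levels between $\ell_0$ and $\ell_i$. By the ergodic theorem, $\chi(x_i^+)/\ell_i\to\kappa$ as $|i|\to\infty$. On $B_i$, the function $\chi$ lies between $\chi(x_{i-1}^+)$ and $\chi(x_i^+)$, and $\ell_i/\ell_{i-1}\to1$. Therefore $\ell(x)/\chi(x)\to1/\kappa$ as $x$ leaves every finite set. It follows that $\ell(X_{\lfloor tn\rfloor})/\sqrt n$ converges to Brownian motion with variance $1/(m\kappa)$. By Theorem~\ref{T1}(ii), this variance equals $2v'(1+)$. \qed

\end{document}
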